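\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arccot}{\operatorname{arccot}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Even and odd derivative period polynomials]
{Even and Odd Parts of Derivative Period Polynomials: Zero Geometry in Every Level and the Exact Transition}
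\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67, 30C15; Secondary 11F11, 26C10}
\keywords{derivative period polynomial, newform, unit-circle zeros, sign changes}

\begin{document}
\raggedbottom

\begin{abstract}
Let $f$ be a newform of even weight $k\ge6$ on $\Gamma_0(N)$, and let
$Q^+_{f,m}$ and $Q^-_{f,m}$ be the even and odd parts of the period polynomial
attached to the $m$-th derivative of its completed $L$-function. We prove that,
for all $N$, $k$ and $m$, each zero of either part is real or lies on the unit
circle. The odd part has at most one real reciprocal quartet, so the
Diamantis--Rolen containment holds in every level without exceptions. For
$k\ge12$ the two parts together have fewer than $4/\sqrt N$ quartets, which is
optimal.

In level one we also resolve the collision window left open by Jin. The quartet
disappears at one threshold for even $m$ and at another, about $4\log k$
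earlier, for odd $m$. We find both thresholds up to $O(k^{-1}\log k)$, together
with the scaling law of the quartet. The proof rests on a Rolle argument that
uses only the location of the zeros of the $L$-function in the critical strip,
and on a rule of signs in the variable $m$.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of a period polynomial lie on the circle fixed by the functional
equation. Its even and odd parts can have a few zeros off that circle. Earlier
work controls them by comparison with a cosine or a sine, which becomes
difficult in small weight and whenever a zero of the model is near the circle.
We show that the exceptional zeros are real for a structural reason. We then
count them, for all derivative orders at once.

Let $f=\sum_{n\ge1}a_f(n)q^n$ be a normalized newform of even weight $k\ge6$ on
$\Gamma_0(N)$ with trivial character, and put
\[
 \Lambda_f(s)=\Bigl(\frac{\sqrt N}{2\pi}\Bigr)^s\Gamma(s)L_f(s)
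 =\varepsilon_f\Lambda_f(k-s),\qquad\varepsilon_f=\pm1.
\]
For an integer $m\ge0$ define
\begin{align*}
 Q_{f,m}(z)&=\sum_{j=0}^{k-2}\binom{k-2}{j}i^{1-j}\Lambda_f^{(m)}(j+1)z^{k-2-j},\\
 Q^\pm_{f,m}(z)&=\tfrac12\bigl(Q_{f,m}(z)\pm Q_{f,m}(-z)\bigr).
\end{align*}
We write $\T$ for the unit circle. A \emph{quartet} is a set of zeros
$\{\pm b,\pm b^{-1}\}$ with $0<b<1$, and $\nu^\pm=\nu^\pm(f,m)$ is the number of
quartets of $Q^\pm_{f,m}$.

For $N=1$ and $m=0$, Conrey, Farmer and Imamoglu \cite{CFI} proved that the only
zeros of the odd part off $\T$ are $0,\pm\frac12,\pm2$. Diamantis and Rolen
\cite{DR,DRsurvey} predicted an extension to derivatives, which for cusp forms
reads as follows.

\begin{conjecture}[Diamantis--Rolen]\label{conj:DR}
If $N=1$, then for every $f$ and $m$ the zeros of $Q^-_{f,m}$ off $\T$ are the
origin and at most one quartet.
\end{conjecture}

Jin \cite[Theorem~1.2]{Jin} proved this for all $m$ when $k$ exceeds an
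unspecified constant, and deduced that it can fail for only finitely many pairs
$(k,m)$.

\subsection*{Main results}
Our main theorem removes the restriction on the weight, allows every level, and
covers both parts.

\begin{theorem}[Containment in every level]\label{thm:main}
Let $N\ge1$, let $k\ge6$ be even, let $f\in S_k(\Gamma_0(N))$ be a newform, and
let $m\ge0$.
\begin{enumerate}
\item[(i)] The polynomials $Q^\pm_{f,m}$ are nonzero and all their zeros lie in
$\T\cup\R$. Every zero other than $\pm1$ is simple.
\item[(ii)] One has $\nu^-\le1$ and $\nu^-\le\nu^+\le\nu^-+1$.
\item[(iii)] If $k\ge12$, then $\nu^++\nu^-<4/\sqrt N$. Explicitly,
\[
\begin{array}{c|cccc}
 N&1&2,\,3&4,\dots,15&\ge16\\ \hline
 \nu^-\le&1&1&0&0\\
 \nu^+\le&2&1&1&0
\end{array}
\]
\end{enumerate}
\end{theorem}

Part (iii) is optimal, already for $m=0$. According to the computations reported
in \cite[Section~1]{KMRX}, every positive entry of the table is attained in each
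of the indicated levels, and in each of the weights $6,8,10$ there is a newform
of level $17$ with $\nu^+>0$.

Part (i) needs no information on the size of the $L$-values. It is a case of the
next theorem, which applies equally to the Riemann $\xi$-function and to
completed Dedekind zeta functions, centered at $\frac12$.

\begin{theorem}[Functions with zeros in a strip]\label{thm:strip}
Let $H$ be an even or odd real entire function of order less than $2$, not a
polynomial, whose zeros lie in $|\re s|<\frac12$. Let $d=2M\ge4$ and
\[
 \cQ_H(z)=\sum_{r=0}^d\binom dr H(M-r)(iz)^r.
\]
Then the zeros of the even and odd parts of $\cQ_H$ lie in $\T\cup\R$, and those
other than $\pm1$ are simple. The numbers of quartets of the two parts satisfy
$\nu^-\le\nu^+\le\nu^-+1$.
\end{theorem}

\subsection*{Refinements of the transition}
Let $N=1$. Jin showed that for large $k$ the quartet of $Q^-_{f,m}$ disappears
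near $m_c(k)=(k-1)\log((k-1)/\pi)$, and left open what happens when
$m-m_c(k)=O(\log k)$. The answer depends on the parity of $m$. Put
\[
 x_k=\log\frac{k-2}{\pi},\qquad \overline m(k)=(k-2)x_k-\frac{x_k+2}{4x_k+2}.
\]

\begin{theorem}[The two thresholds]\label{thm:threshold}
For each level-one eigenform $f$ there are real numbers $\mu_0(f),\mu_1(f)>1$
such that, for $\iota\in\{0,1\}$ and $m\equiv\iota\pmod2$, the polynomial
$Q^-_{f,m}$ has a quartet if and only if $m<\mu_\iota(f)$. Uniformly in $f$,
\begin{equation}\label{eq:thresholds}
 \mu_\iota(f)=\overline m(k)-\iota(4x_k+2)+O\Bigl(\frac{\log k}{k}\Bigr).
\end{equation}
\end{theorem}

Thus $\mu_0=m_c-\log k+O(1)$ and $\mu_1=m_c-5\log k+O(1)$. Between these values
the quartet vanishes and reappears at successive derivatives.

\begin{theorem}[The collision law]\label{thm:collision}
Let $N=1$ and $k\to\infty$. Suppose that $m\equiv\iota\pmod 2$ and
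$(\overline m(k)-m)/(2x_k+1)\to\omega$, where $2\iota<\omega<\infty$. Then the
zero $b\in(0,1)$ of $Q^-_{f,m}$ satisfies $k(1-b)\to\xi$, uniformly in $f$, where
$\xi$ is the positive solution of
\[
 \xi\tanh\frac\xi2=\omega\quad(m\text{ even}),\qquad
 \xi\coth\frac\xi2=\omega\quad(m\text{ odd}).
\]
\end{theorem}

\subsection*{Outline of the proof}
There are three steps.

\medskip
\noindent\emph{Containment (Section~\ref{sec:containment}).}
On $\T$, the polynomial $\cQ_H$ comes from applying $H(-i\,d/d\theta)$ to a power
of $1+\cos\theta$. We glue one of its two parts, taken on $[0,\pi/2)$, to the
whole function, taken on $[\pi/2,\pi]$. Factors of $H$ cannot reduce the number
of sign changes of the glued function. Sign changes on the first half give zeros
of that part on $\T$. Those on the second half give real zeros, by a winding
count. Together these exhaust the degree.

\medskip
\noindent\emph{Counting (Sections~\ref{sec:endpoint} and~\ref{sec:count}).}
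There is no quartet for large $m$. By Theorem~\ref{thm:strip}, a quartet can
appear between orders $m+2$ and $m$ only by passing through $\pm1$. This is
detected by one moment integral $e(m)$. We show that $e$ changes sign at most
once, using an inequality that does not involve $m$. That inequality is proved in
Appendix~\ref{sec:appendix}.

\medskip
\noindent\emph{The window (Section~\ref{sec:window}).}
The threshold is the zero of $e$, and Laplace's method locates it.

\subsection*{Related work}
For $m=0$, the zeros of the full polynomial lie on $\T$ by \cite{ER,JMOS}. The
closest result on the two parts in higher level is that of Ko, Mackenzie, Ross
and Xue \cite{KMRX}, which also concerns $m=0$ and surveys earlier work of Choi
and Oh. They bound the number of zeros off the circle as in our table, with two
differences. For the odd part they require $k\ge2\log_2N$, and for the even part
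in level $16$ they allow one quartet. They suggest that $k\ge12$ suffices and
that the latter quartet never occurs. Theorem~\ref{thm:main} confirms both
suggestions and shows that the exceptional zeros are real.

The use of a zero strip to treat the full polynomial $\cQ_H$ is due to Jin; see
the accounts in \cite[Section~1]{Jin} and \cite[Section~1]{JinJacobi}. As noted
in \cite{Jin}, unit-circle zeros do not pass to the odd part in general. Three
devices in Section~\ref{sec:containment} also appear in \cite{JinJacobi}, where
they are used for interlacing: factoring $H$ along orbits of zeros, applying an
unpaired real factor first, and varying the zeros of $H$ to obtain simplicity.
Rolle's theorem for factored differential operators goes back to P\'olya
\cite{Polya}. The gluing, and the count by sign changes in $m$, appear to be new.

\subsection*{Scope}
We treat cusp forms with trivial character. Weight $4$ is omitted because
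$Q^-_{f,m}$ is then a multiple of $z$. The exact transition is worked out only
for the odd part in level one. The numerical input consists of evaluations of
explicit elementary expressions and zeta values; no $L$-value of a newform is
computed.

\section{Real-or-unit-circle containment}\label{sec:containment}

This section proves Theorem~\ref{thm:strip}. We first express the two parts
through real polynomials $E$ and $O$, and then show that these are real-rooted.
Throughout, $d=2M\ge4$ and $D=d/d\theta$.

\subsection{Reduction to two real polynomials}

Let $\cS$ be the class of functions $H$ in Theorem~\ref{thm:strip}, with the sign
chosen so that $H>0$ on $[\frac12,\infty)$. Hadamard's theorem in the variable
$s^2$ gives
\begin{equation}\label{eq:hadamard}
 H(s)=Cs^r\prod_{j=1}^\infty(1+s^2/c_j),\qquad\sum_j|c_j|^{-1}<\infty.
\end{equation}

\begin{lemma}[Closure properties]\label{lem:class}
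If $H\in\cS$, then $H'\in\cS$ and $(1-t)H+tH''\in\cS$ for $0\le t\le1$. The
function $H_m(s)=\Lambda_f^{(m)}(\frac k2+s)$ lies in $\cS$, and for $d=k-2$ one
has $Q_{f,m}=i^{1-d}\cQ_{H_m}$.
\end{lemma}

\begin{proof}
The logarithmic derivative $H'/H=\sum_\rho(s-\rho)^{-1}$, summed over pairs
$\pm\rho$, has positive real part for $\re s\ge\frac12$. Hence $H'\in\cS$. In the
same half-plane $H''/H$ is a product of two numbers with positive real part, so
it avoids $(-\infty,0]$. Also $sH'/H\to\infty$ as $s\to+\infty$, so $H$ and $H''$
outgrow every power and their convex combinations are not polynomials.

The function $H_0$ is real, of order one, and even or odd. It has no zero in
$\re s\ge\frac12$, by the Euler product, Deligne's bound \cite{Deligne}, and
nonvanishing on the edge of the critical strip \cite{JS}. The last identity is a
change of summation index.
\end{proof}

Put $iz=e^{-i\theta}$ and $x=\cos\theta=\frac i2(z-z^{-1})$. Then
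\begin{equation}\label{eq:T}
 (iz)^{-M}\cQ_H(z)=H(-iD)(2+2\cos\theta)^M=
 \begin{cases}T_H(x)&H\text{ even},\\ i\sin\theta\;T_H(x)&H\text{ odd},\end{cases}
\end{equation}
where $H(-iD)$ multiplies $e^{ij\theta}$ by $H(j)$. Here $T_H$ is a real
polynomial of degree $n=M$ or $n=M-1$, respectively. Its two highest coefficients
are nonzero, because $H(M)$ and $H(M-1)$ are.

For a real polynomial $T$ write $T(x)=E(x^2)+xO(x^2)$. For $T=T_H$, the summand
containing $x^n$ gives the even part of $\cQ_H$, and the other gives the odd
part. A negative root of $E$ or $O$ gives a quartet. A root in $(0,1)$ gives four
points of $\T$ different from $\pm1,\pm i$, and a root at $0$ gives double zeros
at $\pm1$. The factors $x$ and $\sin\theta$ give simple zeros at $\pm1$ and
$\pm i$. Finally, the odd part has a simple zero at $z=0$.

\subsection{Glued functions}

For $\phi$ on $[0,\pi]$ put $\phi^*(\theta)=\phi(\pi-\theta)$, and call $\phi$
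symmetric if $\phi^*=\phi$. For $\epsilon=\pm1$ define
\[
 [\phi]_\epsilon=
 \begin{cases}\frac12(\phi+\epsilon\phi^*)&\text{on }[0,\pi/2),\\
 \phi&\text{on }[\pi/2,\pi].\end{cases}
\]
Gluing commutes with multiplication by symmetric functions, and
$[\phi]_\epsilon'=[\phi']_{-\epsilon}$ away from $\pi/2$. We say that a function
\emph{takes the signs} $\sigma_0,\dots,\sigma_r$ if it has these strict signs at
increasing points of $[0,\pi]\setminus\{\pi/2\}$.

\begin{lemma}[Rolle's theorem for glued functions]\label{lem:rolle}
Let $K=[\phi]_\epsilon$ with $\phi\in C^1[0,\pi]$, and let $\alpha<\beta$ lie in
$[0,\pi]\setminus\{\pi/2\}$. Suppose either that $K(\alpha)<0\le K(\beta)$, or
that $\alpha=0$, $K(0)=0<K(\beta)$ and $K\not\equiv0$ on $(0,\pi/2)$. Then $K'>0$
somewhere in $(\alpha,\beta)\setminus\{\pi/2\}$. The same holds with all signs
reversed.
\end{lemma}

\begin{proof}
The mean value theorem applies unless $\epsilon=-1$ and $\alpha<\pi/2<\beta$. In
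that case $K$ tends to $0$ at $\pi/2$ from the left. Under the first hypothesis
$K$ rises from $K(\alpha)$ to $0$ on $(\alpha,\pi/2)$. Under the second it
vanishes at both ends of $(0,\pi/2)$ without vanishing identically, so $K'$ takes
both signs there.
\end{proof}

Let $\Omega_n$ be the set of real polynomials $T$ of degree at most $n$ such that
each of $[T\circ\cos]_{+1}$ and $[T\circ\cos]_{-1}$ takes $n+1$ alternating
signs. This set is open and stable under nonzero real scalars. We identify $T$
with $T\circ\cos$ when differential operators are applied.

\subsection{Quartic factors}

Call $c_1\ne c_2$ \emph{admissible} if both are positive, or both lie in
$(-\frac14,0)$, or they equal $\rho^2,\bar\rho^2$ with $\re\rho>0$ and
$0<\im\rho<\frac12$. The factor $(s^2+c_1)(s^2+c_2)$ acts in \eqref{eq:T} as
$L=(D^2-c_1)(D^2-c_2)$.

\begin{lemma}[A monotone Green function]\label{lem:green}
For an admissible pair there is a solution $G>0$ of $LG=0$ on $[0,\pi]$ with
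$G'<0$ on $(0,\pi)$, $G'(0)=G'(\pi)=G'''(\pi)=0$ and $G'''(0)=1$.
\end{lemma}

\begin{proof}
For $c=\rho^2$ put $G_c(\theta)=\cosh(\rho(\pi-\theta))/(\rho\sinh\rho\pi)$, and
take $G=(G_{c_1}-G_{c_2})/(c_2-c_1)$. The boundary values are immediate. It
remains to show that $G(\pi)$ and $-G'(\pi-x)$ are positive for $0<x<\pi$. These
are the negatives of the divided differences, in $c$, of
\[
 \frac1{\rho\sinh\rho\pi}\qquad\text{and}\qquad\frac{\sinh\rho x}{\sinh\rho\pi}.
\]
Both functions decrease on $c>0$ and on $-\frac14<c<0$. For the second, use that
$y\coth y$ increases and $y\cot y$ decreases.

In the complex case write $\rho=\gamma+i\beta$. We need both functions to have
negative imaginary part. For $0<x\le\pi$, the numbers $\rho$ and $\sinh\rho x$
lie in the open first quadrant, which settles the first function. For the second,
\[
 \frac d{dx}\arg\sinh\rho x
 =\frac{\beta\sinh2\gamma x-\gamma\sin2\beta x}{\cosh2\gamma x-\cos2\beta x}>0.
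 \qedhere
\]
\end{proof}

\begin{proposition}[Preservation of sign changes]\label{prop:quartic}
For an admissible pair, $L$ maps $\overline{\Omega}_M$ into itself.
\end{proposition}

\begin{proof}
\emph{Step 1: a symmetric factorization.}
The function $u=G+G^*$ is positive and symmetric, with $Lu=0$,
$u'(0)=u'(\pi)=0$, $u'''(0)=1$ and $u'''(\pi)=-1$. Put
\[
 B\phi=u\phi'''-u'\phi''+u''\phi'-u'''\phi-(c_1+c_2)(u\phi'-u'\phi).
\]
Direct computation gives $(B\phi)'=uL\phi$ and $B\phi=\mathcal N((\phi/u)')$, where
\[
 \mathcal Ny=(u^2y')'+\bigl(4uu''-2u'^2-(c_1+c_2)u^2\bigr)y.
\]
Let $v$ solve $\mathcal Nv=0$ with $v(\pi/2)=1$ and $v'(\pi/2)=0$. It is
symmetric, and we claim that it is positive on $[0,\pi]$.

By Lemma~\ref{lem:green}, $y=(G^*/u)'$ is symmetric and positive on $(0,\pi)$.
Moreover $\mathcal Ny=BG^*$ is constant, and its value at $0$ is $-G(\pi)<0$. If
$\theta_0$ were the largest zero of $v$ in $[0,\pi/2)$, then
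\[
 0>\int_{\theta_0}^{\pi/2}v\,\mathcal Ny\,d\theta=(u^2yv')(\theta_0)\ge0,
\]
which is absurd. So $v>0$. For a cosine polynomial $F$ we may therefore put
\[
 F_1=v^{-1}(F/u)',\qquad F_2=u^2v^2F_1',\qquad F_3=v^{-1}F_2'=BF,
\]
and then $F_3'=uLF$. Since $F'$ and $F'''$ vanish at $0$ and $\pi$,
\begin{equation}\label{eq:boundary}
 F_1(0)=F_1(\pi)=0,\qquad F_3(0)=-F(0),\qquad F_3(\pi)=F(\pi).
\end{equation}

\smallskip
\noindent\emph{Step 2: following the signs.}
By continuity it suffices to prove $LF\in\Omega_M$ when $F\in\Omega_M$ and both
glued functions are nonzero at $0$ and $\pi$. Fix $\epsilon$. Then $[F]_\epsilon$
takes alternating signs $\sigma_0,\dots,\sigma_r$ with $r\ge M$, the first at $0$
and the last at $\pi$. By \eqref{eq:boundary}, $[F_3]_{-\epsilon}$ has the sign
$-\sigma_0$ at $0$ and the sign $\sigma_r$ at $\pi$. In particular,
$[F_1]_{-\epsilon}$ does not vanish identically on $(0,\pi/2)$.

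We now apply Lemma~\ref{lem:rolle} four times. First, $[F_1]_{-\epsilon}$ takes
the signs $\sigma_1,\dots,\sigma_r$ at interior points. It vanishes at both ends,
so $[F_2]_\epsilon$ takes the signs $\sigma_1,\dots,\sigma_r,-\sigma_r$. Hence
$[F_3]_{-\epsilon}$ takes the signs $-\sigma_1,\dots,-\sigma_r$ at interior
points. With its two end values, it takes the alternating signs
$-\sigma_0,\dots,-\sigma_r,\sigma_r$. Therefore $[LF]_\epsilon$ takes $r+1$
alternating signs.
\end{proof}

\begin{proposition}\label{prop:membership}
If $H\in\cS$, then $T_H$ is an interior point of $\overline\Omega_n$, where
$n=\deg T_H$.
\end{proposition}

\begin{proof}
\emph{Membership.}
Let $h=\prod(s^2+c_j)$ be a real polynomial with zeros in $|\re s|<\frac12$. We
show that $h(-iD)(1+x)^M\in\overline\Omega_M$. By continuity we may take the
$c_j$ distinct and nonzero. Group them into admissible pairs. If a positive one
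is left over, pair it with a factor $1+s^2/c$ and let $c\to+\infty$ at the end.
If a negative one $-\beta^2$ is left over, apply it first. By
Proposition~\ref{prop:quartic}, we need only check that $\overline\Omega_M$
contains $(1+x)^M$ and
\[
 -(D^2+\beta^2)(1+x)^M=(M^2-\beta^2)(1+x)^{M-1}(x-x_0).
\]
Here $x_0=(M^2-M+\beta^2)/(M^2-\beta^2)$ lies in $(0,1)$.

Split the multiple root $-1$ into nearby simple roots in $(-1,0)$. In the first
case this gives $M$ sign changes on $(\pi/2,\pi)$. In the second it gives $M-1$.
Both glued functions are then positive at $0$ and negative just to the right of
$\pi/2$, which supplies one more.

By \eqref{eq:hadamard}, $T_H\in\overline\Omega_M$ for even $H$. For odd $H$,
\eqref{eq:T} gives $T_H=T_{H/s}'$. By Lemma~\ref{lem:rolle}, differentiation maps
$\Omega_M$ into $\Omega_{M-1}$, so $T_H\in\overline\Omega_{M-1}$.

\smallskip
\noindent\emph{Interior.}
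Write $H=hH^\flat$, where $h$ is a real even polynomial of degree at least $2M$
and $H^\flat$ is entire and vanishes to order at most one at $0$. Add to $h$ a
small real even polynomial of degree at most $2M$. The zeros stay in the open
strip, so the product stays in $\cS$. The values $H(1),\dots,H(M)$, and $H(0)$
when $H$ is even, can be varied independently in this way. Hence every polynomial
of degree $n$ near $T_H$ arises from $\cS$.
\end{proof}

\subsection{The winding count}

Call $T$ \emph{generic} if its two highest and two lowest coefficients are
nonzero and it has no root on the imaginary axis.

\begin{lemma}[Exhaustion of the degree]\label{lem:winding}
Let $T\in\Omega_n$ be generic of degree $n$. Then all roots of $E$ and $O$ are
real and less than $1$. If $\nu_E$ and $\nu_O$ count their negative roots, then
$(-1)^n(\nu_E-\nu_O)\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $q$ be the number of roots of $T$ in $(-1,0)$, and put $j=2q-n$. Let $\chi=1$
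if $T(0)T'(0)<0$, and $\chi=0$ otherwise. The function $[T\circ\cos]_{+1}$ has no
sign change at $\pi/2$, while $[T\circ\cos]_{-1}$ has $\chi$. So $E$ has at least
$n-q$ roots in $(0,1)$, and $O$ has at least $n-q-\chi$.

As $y$ runs from $0$ to $\infty$, the argument of $T(iy)=E(-y^2)+iyO(-y^2)$ starts
at a multiple of $\pi$ and increases in total by at least $j\pi/2$. If $\chi=1$,
it begins by decreasing. Counting its passages through multiples of $\pi/2$ gives
\[
 \nu_E\ge\lfloor j/2\rfloor,\qquad\nu_O\ge\lfloor(j-1)/2\rfloor+\chi.
\]
These bounds are trivial when $j\le0$. Adding the two counts gives
$\lfloor n/2\rfloor=\deg E$ roots of $E$ and $\lfloor(n-1)/2\rfloor=\deg O$ roots
of $O$. So there are no other roots, and both inequalities are equalities. Hence
$\nu_E-\nu_O$ is $1-\chi$ for even $n$ and $-\chi$ for odd $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
By Proposition~\ref{prop:membership}, each $T$ near $T_H$ is a limit of generic
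members of $\Omega_n$. By Lemma~\ref{lem:winding}, its polynomials $E$ and $O$
have all their roots in $(-\infty,1]$. A multiple root, or a root at $1$, could be
moved out of this set by a small perturbation. So for $T_H$ the roots are simple
and less than $1$.

Moving a root at $0$ slightly to the right changes neither $\nu_E$ nor $\nu_O$.
Hence the relation between these numbers also holds for $T_H$. The discussion
following \eqref{eq:T} translates these facts into the theorem.
\end{proof}

\section{The endpoint functional}\label{sec:endpoint}

We now follow the number of quartets as $m$ varies within a parity class. From
here on $k\ge12$, and
\[
 d=2M=k-2,\quad p=\frac k2,\quad a=\frac{2\pi}{\sqrt N},\quad
 \ell=\Bigl\lceil\frac4{\sqrt N}\Bigr\rceil,\quad
 \varphi_n=\frac{\ell\pi}2-an.
\]
Thus $\varphi:=\varphi_1$ lies in $[0,\pi/2)$.

\subsection{Definition and propagation}

For $\re t>0$ put $g(t)=f(it/\sqrt N)=\sum a_f(n)e^{-ant}$. Then
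$g(1/t)=\varepsilon_ft^kg(t)$ and $\Lambda_f(s)=\int_0^\infty g(t)t^{s-1}dt$.
Deligne's bound $|a_f(n)|\le\tau(n)n^{p-1/2}$ has two consequences that we use.
First, since $\tau(n)\le\sqrt{3n}$ and a unimodal sum is at most its integral plus
its largest value,
\begin{equation}\label{eq:g-bound}
 |g(t)|\le\sqrt3\,\frac{p!}{y^{p+1}}\Bigl(1+\frac y{\sqrt{2\pi p}}\Bigr),
 \qquad y=a\re t.
\end{equation}
Second, for real $t\ge M/a$,
\begin{equation}\label{eq:g-positive}
 |e^{at}g(t)-1|\le\sum_{n\ge2}\tau(n)\sqrt n\,(ne^{1-n})^M\le0.7\,(2/e)^{M-5}.
\end{equation}

Put $q_\mu(z)=\int_1^\infty g(t)(\log t)^\mu(t+iz)^d\,dt$ and
$\eta=(-1)^{M+m}\varepsilon_f$. Splitting the Mellin integral at $1$ gives, for
real $z\neq0$,
\begin{equation}\label{eq:split}
\begin{aligned}
 \re\cQ_{H_m}(z)&=\re q_m(z)+\eta z^d\re q_m(1/z),\\
 \im\cQ_{H_m}(z)&=\im q_m(z)-\eta z^d\im q_m(1/z).
\end{aligned}
\end{equation}
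Up to constants, these are the even and odd parts.

We study the even part if $\ell$ is odd, and the odd part if $\ell$ is even. Let
$\nu_m$ be its number of quartets, and fix a parity class of $m$. Put $\iota=0$ if
the coefficient of $z^d$ in the relevant line of \eqref{eq:split}, namely $\eta$
or $-\eta$, equals $1$. Otherwise put $\iota=1$. For $N=1$ this gives
$\iota\equiv m\pmod2$. Define $P(t)=(t+i)^{d-\iota}(t-i)^\iota$ and, for $t>0$,
\[
 \Pi(t)=\im\bigl(-i^{-\ell}P(t)\bigr)
 =(1+t^2)^M\sin\Bigl(\frac{\ell\pi}2-(d-2\iota)\arccot t\Bigr).
\]
The \emph{endpoint functional} is
\[
 e(\mu)=\int_1^\infty g(t)(\log t)^\mu\,\Pi(t)\,dt\qquad(\mu>-1).
\]
By \eqref{eq:split}, $e(m)$ is a fixed nonzero multiple of the value at $z=1$ of
the chosen part if $\iota=0$, and of its derivative there if $\iota=1$. Let $A$ be
whichever of $E$ and $O$ belongs to that part. Then $e(m)$ is a fixed nonzero
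multiple of $A(0)$.

\begin{lemma}[Propagation in the derivative order]\label{lem:propagation}
Within the parity class, the following hold.
\begin{enumerate}
\item[(a)] $\nu_m=0$ for all large $m$.
\item[(b)] Always $|\nu_m-\nu_{m+2}|\le1$. If $e(m)e(m+2)>0$, then
$\nu_m=\nu_{m+2}$. If $e(m)=0$, then $\nu_m\le\nu_{m+2}$.
\item[(c)] If $e(m)e(m')<0$, then $\nu_m\not\equiv\nu_{m'}\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we argue as in \cite[Section~8]{Jin}. Let
$I_m(s)=\int_1^\infty g(t)t^{s-1}(\log t)^mdt$, so that
$\Lambda_f^{(m)}(s)=I_m(s)\pm I_m(k-s)$. As $m\to\infty$, every bounded interval
contributes a vanishing proportion of $I_m(s)$, and $g>0$ near infinity. Hence
$I_m(s')/I_m(s)\to0$ for $s'<s$. After normalization the two parts tend to
$1\pm z^d$ and $z(1\pm z^{d-2})$. The zeros $b$ and $b^{-1}$ of a persistent
quartet would produce a double zero of the limit at $1$, which is impossible.

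For (b), apply Section~\ref{sec:containment} to $(1-t)H_m+tH_{m+2}$, which lies in
$\cS$ by Lemma~\ref{lem:class}. The resulting polynomials $A_t$ have fixed degree
and simple real roots, and $A_t(0)$ is affine in $t$. If $A_t(0)$ vanishes
identically, no other root can reach $0$, so the number of negative roots is
constant. Otherwise a root lies at $0$ for at most one $t$, and it is not counted
at that moment. This gives (b).

Finally, the leading coefficient of $A$ has a fixed sign. So the sign of $A(0)$
determines the parity of the number of negative roots.
\end{proof}

\subsection{Moving the contour to a cusp}

\begin{lemma}\label{lem:contour}
For $m$ in the parity class,
\[
 e(m)=\im\Bigl(-i^{-\ell}\int_0^\infty g(y-i)\log^m(y-i)\,P(y-i)\,dy\Bigr).
\]
\end{lemma}

\begin{proof}
Replace $[1,\infty)$ by the arc of $\T$ from $1$ to $-i$, followed by the
horizontal ray. This is justified by \eqref{eq:g-bound}, since $P$ vanishes at
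$-i$ to order at least $d-1>p+1$. On the arc,
$\overline{g(t)}=\varepsilon_ft^kg(t)$ and
$t^d\,\overline{P(t)}=(-1)^{M+\iota}P(t)$. So conjugation multiplies
$g(t)(\log t)^mP(t)\,dt$ by $-(-1)^\iota\eta$. This factor is $-1$ for the even
part and $+1$ for the odd part. In both cases the arc contributes nothing.
\end{proof}

If $0$ lies in the class, termwise integration gives $e(0)=d!\,a^{-d-1}S$, where
\begin{equation}\label{eq:S}
 S=S_1+\frac{2\iota a}dS_2,\qquad
 S_1=\sum_{n\ge1}\frac{a_f(n)}{n^{d+1}}\sin\varphi_n,\quad
 S_2=\sum_{n\ge1}\frac{a_f(n)}{n^d}\cos\varphi_n.
\end{equation}

\begin{lemma}\label{lem:S}
For both values of $\iota$ one has $S\ge0$, and $S>0.8$ if $N=3$.
\end{lemma}

\begin{proof}
Since $p\ge6$, we have $\zeta(p-\frac12)^2-1<0.052$ and
$\zeta(p-\frac32)^2-1<0.113$. Hence $S_1\ge\sin\varphi-0.052$ and
$S_2\ge\cos\varphi-0.113$. For $N=3$ we have $\sin\varphi>0.88$ and
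$\cos\varphi>0.46$, which gives the last claim.

If $N\notin\{1,4,16,17\}$, then $\sin\varphi>0.089$, so $S_1>0$. If $N=1$, every
$\sin\varphi_n$ vanishes. If $N=4$ or $16$, then $\sin\varphi_n=0$ for odd $n$,
while $a_f(n)=0$ for even $n$ because $4\mid N$ \cite{AL}. So $S_1=0$ in these
three levels.

If $N=17$, then $\sin\varphi>0.0468$, and $|\sin\varphi_n|\le n\sin\varphi$ for
odd $n$. Moreover
\[
 \sum_{n\text{ even}}\tau(n)n^{-11/2}<0.046,\qquad
 \sum_{n\ge3\text{ odd}}\tau(n)n^{-9/2}<0.0163.
\]
Thus $S_1>0.0468\cdot0.9837-0.046>0$.

It remains to consider $S_2<0$. Then $\sin\varphi>0.99$, so $S_1>0.9$, whereas
$2a|S_2|/d<0.15$.
\end{proof}

\begin{remark}
For $N=16$, the identity $S_1=0$ shows that $Q^+_{f,0}(\pm1)=0$ for every newform
of weight $k\ge12$. This vanishing was conjectured in \cite[Section~2]{KMRX}.
\end{remark}

\section{The number of quartets}\label{sec:count}

The kernel $g\Pi$ changes sign many times. We remove almost all of these changes
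by integrating twice. Put
\[
 W(v)=\int_v^\infty g(t)\log(t/v)\,\Pi(t)\,dt,\qquad t_*=\frac{\lambda d}a,\qquad
 \lambda=\begin{cases}2/3&N\le2,\\1/2&N\ge3.\end{cases}
\]
Then $e(1)=W(1)$, and Fubini's theorem gives
\begin{equation}\label{eq:smoothing}
 e(\mu)=\mu(\mu-1)\int_0^\infty W(e^x)x^{\mu-2}\,dx\qquad(\mu>1).
\end{equation}
The next statement is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}[The initial interval]\label{prop:initial}
If $(N,k)\ne(1,12),(1,16)$, then $W(v)>0$ for $1\le v\le t_*$.
\end{proposition}

\begin{proposition}[At most one change of sign]\label{prop:one-sign}
If $\ell\le2$, then $e(m)>0$ for all $m\ge1$. If $\ell\ge3$, then $e$ has a zero
$\mu^*>1$ such that $e(m)$ has the sign of $\mu^*-m$ for every $m\ge1$ in the
parity class. For $(N,k)\ne(1,12),(1,16)$ it is the only zero of $e$ in
$[1,\infty)$.
\end{proposition}

\begin{proof}
\emph{The general case.}
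On $(t_*,\infty)$ we have $g>0$ by \eqref{eq:g-positive}, and
\[
 0<(d-2\iota)\arccot t<a/\lambda\le(\ell+2)\pi/2.
\]
If $\ell\le2$, then $\Pi$ has at most one zero there and is positive near
infinity. If $\ell\ge3$, it has at most two zeros and is negative near infinity.
All these zeros are simple.

We have $(vW')'=g\Pi$, and both $W$ and $vW'$ tend to $0$ at infinity. By Rolle's
theorem, $W$ has no more zeros in $(t_*,\infty)$ than $\Pi$, counted with
multiplicity. Near infinity the two functions have the same sign. By
Proposition~\ref{prop:initial}, $W>0$ on $[1,\infty)$ if $\ell\le2$, and then
$e>0$ on $[1,\infty)$ by \eqref{eq:smoothing}.

If $\ell\ge3$, then $W(e^x)$ changes sign exactly once, from positive to negative,
at some $x_1>0$. The function $x_1^{-\mu}\int_0^\infty W(e^x)x^{\mu-2}dx$ is
therefore strictly decreasing. As $e(1)>0$ and $e(\mu)<0$ for large $\mu$, the
claim follows.

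\smallskip
\noindent\emph{Weights $12$ and $16$ in level one.}
Here $f$ is $\Delta$ or $\Delta E_4$, so $g(y-i)=g(y)>0$ for $y>0$.
Lemma~\ref{lem:contour} gives
\begin{align*}
 e(0)=0,\quad e(2)&=2\int_0^\infty g(y)y^d\log|y-i|\,\arccot y\,dy>0&&(\iota=0),\\
 e(1)&=\int_0^\infty g(y)y^d\Bigl(\arccot y+\frac2y\log|y-i|\Bigr)dy>0&&(\iota=1).
\end{align*}
Since $d\le14$, the kernel $g\Pi$ changes sign at most $3-\iota$ times on
$(1,\infty)$. By Laguerre's rule of signs \cite[Part~V, Problem~80]{PS}, $e$ has
at most that many real zeros, counted with multiplicity. So it has at most two in
$(2-\iota,\infty)$. Their number is odd, because $e(\mu)<0$ for large $\mu$. Hence
there is exactly one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) and the inequalities $\nu^-\le\nu^+\le\nu^-+1$ follow from
Theorem~\ref{thm:strip} and Lemma~\ref{lem:class}. If $k\le10$, then $Q^-_{f,m}/z$
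has degree at most $6$, so $\nu^-\le1$.

Let $k\ge12$. We use Lemma~\ref{lem:propagation} to descend from large $m$ in each
parity class. The signs come from Proposition~\ref{prop:one-sign}, and from
Lemma~\ref{lem:S} for $m=0$. If $\ell\le2$, we obtain $\nu_m=0$ for all $m$. If
$\ell\ge3$, we obtain
\begin{equation}\label{eq:nu}
 \nu_m=0\quad(m\ge\mu^*),\qquad\nu_m=1\quad(1\le m<\mu^*).
\end{equation}
Also $\nu_0\le1$ in this case. Indeed, either $\nu_2=0$, or else
$e(2)>0$ and $e(0)\ge0$, so that $\nu_0\le\nu_2=1$.

For $\ell=1,2,3,4$ we have thus shown $\nu^+=0$, $\nu^-=0$, $\nu^+\le1$ and
$\nu^-\le1$, respectively. Together with $\nu^-\le\nu^+\le\nu^-+1$, this gives the
table and completes (ii) and (iii).
\end{proof}

For $N=1$, let $\mu_\iota(f)$ be the number $\mu^*$ of the class $m\equiv\iota$.
The first assertion of Theorem~\ref{thm:threshold} is \eqref{eq:nu}, together with
\cite{CFI} for $m=0$.

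\section{The collision window}\label{sec:window}

Let $N=1$. In this section $x=x_k$, and $\mu$ is a real number such that
\[
 \omega=\frac{\overline m(k)-\mu}{2x+1}
\]
is bounded. Put $Z=\int_1^\infty e^{-2\pi t}t^d(\log t)^\mu dt$.

\begin{lemma}[Expansion near the endpoint]\label{lem:laplace}
Uniformly in $f$ and for bounded real $\omega$ and $\xi$,
\[
 \im q_\mu(e^{-\xi/d})=\frac{\pi Z}d\bigl(\xi-\omega+O(d^{-1})\bigr),\qquad
 e(\mu)=\frac{\pi Z}d\bigl(\omega-2\iota+O(d^{-1})\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Moments.}
Put $t=(d/\pi)e^u$. Let $\E$ denote expectation for the probability measure defined
by the integral $Z$. Its density on $u>-x$ is proportional to $e^{\Psi(u)}$, where
\[
 \Psi(u)=(d+1)u-2de^u+\mu\log(1+u/x).
\]
This function is concave. With $\beta=d(2+1/x)$,
\begin{gather*}
 \Psi'(0)=1-d+\mu/x=O(1),\qquad\Psi''(0)=-\beta+O(1),\\
 \Psi'''(0)=-2d(1-x^{-2})+O(1).
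\end{gather*}
On $|u|\le1$ we have $-\Psi''\asymp d$, and each higher derivative is $O(d)$. Hence
$\Psi(u)-\Psi(0)\le-cd\min(u^2,|u|)+O(1)$ for some $c>0$. Laplace's method gives
\[
 \E u=\frac{\Psi'(0)}\beta+\frac{\Psi'''(0)}{2\beta^2}+O(d^{-2}),\qquad
 \E u^2=\frac1\beta+O(d^{-2}),
\]
while $\E u^3$ and $\E u^4$ are $O(d^{-2})$. Therefore, up to $O(d^{-2})$,
\begin{equation}\label{eq:moment}
 \E\Bigl(u-\frac{u^2}2\Bigr)
 =\frac1\beta\Bigl(\frac12-d+\frac\mu x-\frac{x^2-1}{x(2x+1)}\Bigr)=-\frac\omega d.
\end{equation}

\smallskip
\noindent\emph{Higher Fourier modes.}
Let $z=e^{-\xi/d}$ and $t_1=M/(2\pi)$, which corresponds to $u=-\log4$. For
$t\ge t_1$ we have $|t+iz|^d\ll t^d$, and \eqref{eq:g-positive} replaces $g(t)$ by
$e^{-2\pi t}$ with an exponentially small relative error.

For $1\le t\le t_1$, \eqref{eq:g-bound} bounds $|g(t)(t+iz)^d|$ by a constant times
$d\,p!\,(2\pi t)^{-p-1}(t^2+4)^M$. This majorant is log-convex in $\log t$, and for
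large $d$ it is largest at $t_1$. There it is at most $d^{O(1)}e^{-2\pi t_1}t_1^d$.
So this range contributes $O(e^{-c'd}Z)$ with $c'>0$.

\smallskip
\noindent\emph{The main term.}
For $|u|\le1$ put $y=\pi ze^{-u}$. Then
\begin{align*}
 t^{-d}\im(t+iz)^d&=\Bigl(1+\frac{y^2}{2d}\Bigr)\sin y+O(d^{-2})\\
 &=\pi\Bigl(\frac\xi d+u-\frac{u^2}2\Bigr)+\frac{C_1u}d+C_2u^3+O(u^4+d^{-2}),
\end{align*}
where $C_1$ and $C_2$ are bounded and independent of $u$. Taking expectations and
using \eqref{eq:moment} proves the first formula. For the second, $\Pi=-\im P$, and
$P(t)=(t+i)^de^{-2i\iota\arccot t}$. So $t^{-d}\im P$ has the same expansion with
$\xi=2\iota$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:threshold} and~\ref{thm:collision}]
By Lemma~\ref{lem:laplace}, $e$ has a zero with $\omega=2\iota+O(d^{-1})$. For
large $k$ this zero is $\mu_\iota(f)$, by the uniqueness in
Proposition~\ref{prop:one-sign}. This proves \eqref{eq:thresholds}.

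Now take $\mu=m$. By \eqref{eq:split} and Lemma~\ref{lem:laplace},
\[
 \frac d{\pi Z}\im\cQ_{H_m}(e^{-\xi/d})
 =\xi-\omega-(-1)^me^{-\xi}(\xi+\omega)+O(d^{-1}).
\]
The main term is $(1+e^{-\xi})(\xi\tanh\frac\xi2-\omega)$ for even $m$, and
$(1-e^{-\xi})(\xi\coth\frac\xi2-\omega)$ for odd $m$. The functions
$\xi\tanh\frac\xi2$ and $\xi\coth\frac\xi2$ increase strictly on $(0,\infty)$, from
$0$ and $2$ respectively, to infinity. So the main term changes sign at the stated
solution $\xi$, and $Q^-_{f,m}$ has a zero $e^{-(\xi+o(1))/d}$. By
Theorem~\ref{thm:main} this is its only zero in $(0,1)$.
\end{proof}

\appendix
\section{Explicit estimates on the initial interval}\label{sec:appendix}

We prove Proposition~\ref{prop:initial}. There are no newforms with $(N,k)=(1,14)$
or $(2,12)$. So we may assume $k\ge k_0$, where $k_0=18$ for $N=1$, $k_0=14$ for
$N=2$, and $k_0=12$ otherwise. Put $X=av$, so that $a\le X\le\lambda d$. As in
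Lemma~\ref{lem:contour}, Cauchy's theorem gives
\begin{equation}\label{eq:two-paths}
 W(v)=\im\Bigl(-i^{-\ell}\Bigl(\int_{-i}^{-i+\infty}-\int_{-i}^v\Bigr)
 g(t)\log(t/v)P(t)\,dt\Bigr),
\end{equation}
with straight paths. We measure both integrals in units of $d!/a^{d+1}$.

\subsection{The segment}

Write $t=-i+\sigma(v+i)$ with $0<\sigma\le1$. Then $\re t=\sigma v$ and
$|t+i|=\sigma|v+i|$. Since $v\ge1$,
\[
 |t-i|^2=\sigma^2|v+i|^2+4(1-\sigma)\le\bigl(1+(1-\sigma)^2\bigr)|v+i|^2
 \le\sigma^{-1/2}|v+i|^2.
\]
The last step follows from the first four terms of the binomial series. Thus
$|P(t)|\le\sigma^{d-5\iota/4}|v+i|^d$. Integrating $dt/t$ along the segment gives
$|\log(t/v)|\le v^{-1}|v+i|\log(1/\sigma)$.

Put $r=p-2-\frac54\iota$. By \eqref{eq:g-bound} and
$\int_0^1\sigma^{r-1}\log(1/\sigma)\,d\sigma=r^{-2}$, the segment contributes at
most
\[
 \cE(X)=\sqrt3\,\frac{p!}{d!}\,X^{p-2}\Bigl(1+\frac{a^2}{X^2}\Bigr)^p
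 \Bigl(\frac1{r^2}+\frac X{\sqrt{2\pi p}\,(r+1)^2}\Bigr)
\]
in absolute value. This is a convex function of $\log X$.

\subsection{The ray}

Let $Y$ have density $y^de^{-y}/d!$ on $(0,\infty)$. Termwise integration shows
that the ray contributes
\[
 \mathcal W(X)=\sum_{n\ge1}\frac{a_f(n)}{n^{d+1}}\im\Bigl(-e^{-i\varphi_n}\,
 \E\Bigl[\Bigl(1-\frac{2i\iota an}Y\Bigr)\log\frac{Y/n-ia}X\Bigr]\Bigr).
\]
By \eqref{eq:S},
\begin{equation}\label{eq:linear}
 \mathcal W(X)=\mathcal W(\lambda d)+S\log(\lambda d/X).
\end{equation}
It therefore suffices to estimate $\mathcal W$ at $X=\lambda d$.

\smallskip
\noindent\emph{The term $n=1$.}
Put $J=\log(|Y-ia|/(\lambda d))$ and $\alpha=\arctan(a/Y)$. The term equals
\[
 \E\bigl[J-2\iota a\alpha/Y\bigr]\sin\varphi+\E\bigl[\alpha+2\iota aJ/Y\bigr]\cos\varphi.
\]
Use $J\ge\log(Y/(\lambda d))$ and $\alpha\le a/Y$, and apply Jensen's inequality to
$\E\alpha$. With $\psi=\Gamma'/\Gamma$ we have $\E\log Y=\psi(d+1)$,
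$\E[Y^{-1}\log Y]=\psi(d)/d$ and $\psi(s)>\log(s-\frac12)$. So the term is at least
$\mathcal M=\mathcal A\sin\varphi+\mathcal B\cos\varphi$, where
\[
 \mathcal A=\log\frac{d+\frac12}{\lambda d}-\frac{2\iota a^2}{d(d-1)},\qquad
 \mathcal B=\arctan\frac a{d+1}+\frac{2\iota a}d\log\frac{d-\frac12}{\lambda d}.
\]

\smallskip
\noindent\emph{The terms $n\ge2$.}
Here $n\lambda\ge1$, so
\[
 \Bigl|\log\frac{Y/n-ia}{\lambda d}\Bigr|\le|\log(Y/d)|+\log(n\lambda)+\frac{an}Y.
\]
The weight $d/Y$ lowers the shape of the gamma law from $d+1$ to $d$. For either
shape $s$, and $d\ge10$,
\[
 \E|\log(Y/d)|\le\bigl(\psi'(s)+(\psi(s)-\log d)^2\bigr)^{1/2}<\tfrac13,
 \qquad\E\,Y^{-1}\le\frac1{d-1}.
\]
Also $\frac13+\log y\le0.52\,y$ for $y>0$. So these terms contribute at most
\[
 \mathcal T=\Bigl(0.52\,\lambda+\frac a{d-1}\Bigr)
 \Bigl(\zeta(p-\tfrac32)^2-1+\frac{2\iota a}d\bigl(\zeta(p-\tfrac52)^2-1\bigr)\Bigr)
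\]
in absolute value.

\subsection{Reduction to the least weight}

By \eqref{eq:two-paths}, \eqref{eq:linear} and convexity, it suffices to prove
\begin{equation}\label{eq:goal}
 \max\bigl\{\cE(\lambda d),\ \cE(a)-S_0\log(\lambda d/a)\bigr\}+\mathcal T<\mathcal M.
\end{equation}
Here $S_0=0.8$ for $N=3$ and $S_0=0$ otherwise, so that $S\ge S_0$ by
Lemma~\ref{lem:S}.

Fix $N$, multiply \eqref{eq:goal} by $d$, and let $k\ge k_0$ increase. The
quantities $d\mathcal A$, $d\mathcal B$ and $d\log(\lambda d/a)$ increase. The
quantity $d\mathcal T$ decreases, since each $\zeta(\cdot)^2-1$ at least halves when
$p$ increases by one.

The quantities $d\cE(\lambda d)$ and $d\cE(a)$ also decrease. Indeed, passing from
$p$ to $p+1$ multiplies $(p!/d!)(\lambda d)^{p-2}$ and $(p!/d!)\,2^pa^{p-2}$ by at
most
\[
 \frac{\lambda e(p^2-1)}{p(2p-1)}<1\qquad\text{and}\qquad\frac{a(p+1)}{p(2p-1)}<1,
\]
respectively. The factor $(1+a^2/(\lambda d)^2)^p$ decreases, because $a<\lambda d$.
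At both values of $X$, so does $d$ times the last factor of $\cE$. Hence we need
only check \eqref{eq:goal} for $k=k_0$.

\subsection{The remaining inequalities}

In the table, $\cE$ stands for the maximum in \eqref{eq:goal}. The entries for
$\mathcal M$ are lower bounds, and the others are upper bounds.
\[
\begin{array}{c|c|ccc|ccc}
 &&\multicolumn{3}{c|}{\iota=0}&\multicolumn{3}{c}{\iota=1}\\
 N&k_0&\mathcal M&\cE&\mathcal T&\mathcal M&\cE&\mathcal T\\ \hline
 1&18&0.35&0.30&0.01&0.64&0.43&0.03\\
 2&14&0.43&0.29&0.04&0.61&0.49&0.11\\
 3&12&0.80&0.33&0.08&0.76&0.52&0.21\\
 4&12&0.27&0.18&0.07&0.68&0.37&0.18\\
 5,\dots,15&12&0.37&0.12&0.07&0.51&0.23&0.16\\
 \ge16&12&0.10&0.04&0.05&0.24&0.08&0.09
\end{array}
\]
The first four rows are direct substitutions. The term with $S_0$ matters only for
$N=3$ and $\iota=1$, where $\cE(a)<0.67$ and $\log(\lambda d/a)>0.32$.

In the last two rows $\cE$ and $\mathcal T$ increase with $a$, so they are evaluated
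at $N=5$ and $N=16$. For $5\le N\le15$, bound $\mathcal A$ by its value at $N=5$ and
$\mathcal B$ by its value at $N=15$. The resulting bound for $\mathcal M$ is concave
in $\varphi\in[0.33,1.52]$, so it is least at an endpoint. For $N\ge16$ we have
$\mathcal A>0.68$. If $a\le1.2$, then $\mathcal M\ge\mathcal A\cos1.2>0.24$. If
$a\ge1.2$, then $\mathcal M\ge\min(\mathcal A,\mathcal B)$, and $\mathcal B$ exceeds
$0.10$ for $\iota=0$ and $0.26$ for $\iota=1$.

In every case $\cE+\mathcal T<\mathcal M$. This proves
Proposition~\ref{prop:initial}.\qed

\end{document}
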